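# A short proof that complete *d*-bounded Kähler manifolds have infinite-dimensional Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wu proved that a complete Kähler manifold whose Kähler form has a bounded primitive carries infinitely many linearly independent $L^2$ holomorphic $n$-forms. We deduce this from the classical $L^2$ estimate for a positive line bundle, using one cutoff function and a geometric series. The proof needs neither a uniform spectral gap nor singular weights. A short additional argument allows the primitive to grow like $c$ times the distance, for any $c<1/2$. The constant $1/2$ is sharp.

## 1. Introduction

Let $M$ be a connected complex manifold of dimension $n\ge1$. Its *Bergman space* is the space of holomorphic $n$-forms $u$ with $i^{n^2}\int_M u\wedge\bar u<\infty$. We give a simpler proof of the following theorem.

**Theorem 1** (Chen–Wu [CW]). *Let $(M,\omega)$ be a complete Kähler manifold. Suppose that $\omega=d\beta$ for a smooth real $1$-form $\beta$ with $\sup_M|\beta|<\infty$. Then the Bergman space of $M$ is infinite-dimensional.*

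Connectedness is no restriction, since forms on one component extend by zero.

### Previous results

Donnelly and Fefferman [DF] proved that the $L^2$ harmonic forms of each middle bidegree form an infinite-dimensional space for the Bergman metric of a strictly pseudoconvex domain. Gromov [G] proved the same for a $d$-bounded metric on the universal cover of a compact Kähler manifold, lifted from the base. He introduced line bundles $L_t$ of curvature $t\omega$ and combined a spectral gap with an $L^2$ index theorem. A proof without a compact quotient appeared in [C] but was retracted.

Theorem 1 was proved in [CW], and I know of no other proof. That proof has three parts.

1. It establishes a $\bar\partial$-estimate for $L_t$ that is uniform down to $t=0$. This uses the Bochner–Kodaira–Nakano inequality on a common domain of $\bar\partial_t$ and $\bar\partial_t^*$, a perturbation argument, and the existence lemma for Hilbert complexes.
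2. It uses this estimate and a finite chain of orthogonal projections to inject the $L^2$ holomorphic sections of $K_M\otimes L_t$ into the Bergman space.
3. It constructs many such sections for large $t$. This uses regularized logarithmic weights, the $L^2$ existence theorem, a weak limit, and a vanishing-order argument.

### What is new

We keep Gromov's bundles, and we keep Chen and Wu's plan of projecting sections from large $t$ towards $t=0$.

The main new point is that **part 1 is unnecessary**. The classical estimate has the constant $t^{-1/2}$, which blows up at $t=0$ but is integrable there. If one projects successively along a geometric progression $t_k\to0$, the errors are therefore summable, and the limit is a nonzero holomorphic form. No estimate at $t=0$ is proved or quoted.

The same classical estimate also replaces part 3: it suffices to project a cut-off Gaussian. Thus the whole proof rests on the single inequality (2) below. This inequality comes from the most basic case of the existence theorem that [CW] also quotes.

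Because it needs no spectral gap at $t=0$, the method gives a stronger theorem, which appears to be new. Let $r$ denote the distance from a fixed point.

**Theorem 2.** *Theorem 1 remains true if the boundedness of $\beta$ is weakened to $|\beta|\le c\,(r+a)$, with constants $a>0$ and $0<c<\frac12$. It is false for $c=\frac12$.*

For primitives of linear growth, vanishing of $L^2$ harmonic forms outside the middle degree is due to Cao–Xavier [CX] and Jost–Zuo [JZ]. Theorem 2 is a nonvanishing counterpart.

Two familiar ideas are used. Cutting off a Gaussian and correcting it is the peak section method; see [T]. The fact that many small successive projections lose little norm is the discrete form of Kato's adiabatic transport [K].

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 is needed only for Theorem 2.

## 2. The classical estimate

Pointwise norms $|\cdot|$ come from the Riemannian metric, $\|\cdot\|$ is the $L^2$ norm, and derivatives are taken in the sense of distributions. For a $(0,1)$-form $\gamma$ and an $(n,0)$-form $u$ we have $|\gamma\wedge u|=|\gamma||u|$.

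We quote one global result. It is due to Andreotti–Vesentini [AV] and Hörmander [H]; see [D1, Théorème 4.1] or [D2, Chapter VIII, Theorem 6.1].

**$L^2$ existence theorem.** *Let $(M,\omega)$ be a complete Kähler manifold and let $t>0$. Let $L$ be a Hermitian holomorphic line bundle of curvature $t\omega$, meaning that $-i\partial\bar\partial\log|s|^2=t\omega$ for local holomorphic frames $s$. For every $\bar\partial$-closed, square-integrable, $L$-valued $(n,1)$-form $f$, there is an $L$-valued $(n,0)$-form $v$ with $\bar\partial v=f$ and $\|v\|\le t^{-1/2}\|f\|$.*

Let $\omega=d\beta$ and put $\alpha=-i\beta^{0,1}$. Since $d\beta$ has type $(1,1)$, we have $\bar\partial\alpha=0$. So locally $\alpha=\bar\partial g$ for a smooth function $g$, and
$$
i\partial\bar\partial(g+\bar g)=\partial\beta^{0,1}+\bar\partial\beta^{1,0}=\omega. \tag{1}
$$
Two choices of $g$ differ by a holomorphic function. Hence the functions $e^{-tg}$ are local holomorphic frames for a holomorphic structure on the trivial Hermitian line bundle $M\times\mathbb C$. This is Gromov's bundle $L_t$. By (1) its curvature is $t\omega$, and its $\bar\partial$-operator is
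$$
D_tu=e^{-tg}\,\bar\partial(e^{tg}u)=\bar\partial u+t\,\alpha\wedge u .
$$

Let $H$ be the Hilbert space of $L^2$ forms of type $(n,0)$. Let $P_t$ be the orthogonal projection of $H$ onto the closed subspace
$$
B_t=\{u\in H: D_tu=0\}.
$$
Then $B_0$ is the Bergman space.

Suppose that $t>0$, $u\in H$ and $D_tu\in L^2$. Since $D_t^2=0$, the existence theorem applies to $f=D_tu$. Its solution $v$ satisfies $u-v\in B_t$, so
$$
\boxed{\ \|u-P_tu\|\le t^{-1/2}\,\|D_tu\|.\ } \tag{2}
$$

## 3. Proof of Theorem 1

**Step 1. For every $N$ there is $T>0$ with $\dim B_T\ge N$.**

Take a chart $(U,z)$ centred at any point, with $\alpha=\bar\partial g$ on $U$. By (1) and Taylor's formula,
$$
\operatorname{Re}g=\operatorname{Re}q+Q+O(|z|^3),
$$
where $q$ is a holomorphic polynomial and $Q$ is a positive definite Hermitian form. Replace $g$ by $g-q$ and shrink $U$. Then $\operatorname{Re}g$ vanishes at $0$ and is positive elsewhere on $U$.

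Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $0$. Choose $m>0$ with $\operatorname{Re}g\ge m$ on $\operatorname{supp}d\chi$. Choose a ball $W$ about $0$ on which $\chi=1$ and $\operatorname{Re}g\le m$.

Let $V$ be an $N$-dimensional space of holomorphic $n$-forms on $U$ with polynomial coefficients. For $p\in V$ and $T>0$, put $u=\chi e^{-Tg}p\in H$. Then $D_Tu=e^{-Tg}\,\bar\partial\chi\wedge p$, so
$$
\|D_Tu\|\le e^{-Tm}\|\bar\partial\chi\wedge p\|\le Ce^{-Tm}\|p\|_{L^2(W)}\le C\|u\|.
$$
The middle inequality holds with $C$ independent of $p$ and $T$, because $\|\cdot\|_{L^2(W)}$ is a norm on the finite-dimensional space $V$.

Take $T>C^2$. If $p\neq0$, then (2) gives $\|u-P_Tu\|<\|u\|$, so $P_Tu\ne0$. Thus $p\mapsto P_Tu$ is a linear injection of $V$ into $B_T$.

**Step 2. For every $T>0$ there is a linear injection $B_T\to B_0$.**

Let $b=\sup|\alpha|$ and choose $\varepsilon>0$ with $\varepsilon b^2T<1$. Put $t_k=T(1+\varepsilon)^{-k}$, so that
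$$
t_{k-1}-t_k=\varepsilon t_k,\qquad \sum_{k\ge1}\varepsilon t_k=T .
$$
Given $u_0\in B_T$, define $u_k=P_{t_k}u_{k-1}$ for $k\geq1$. Then $\|u_k\|\le\|u_0\|$. Since $D_{t_{k-1}}u_{k-1}=0$, we have $D_{t_k}u_{k-1}=-\varepsilon t_k\,\alpha\wedge u_{k-1}$. Hence (2) gives
$$
\|u_{k-1}-u_k\|\le\varepsilon\sqrt{t_k}\,\|\alpha\wedge u_{k-1}\|\le\varepsilon b\sqrt{t_k}\,\|u_0\|. \tag{3}
$$

The right side decays geometrically, so $u_k$ converges in $H$. The limit $u_\infty$ depends linearly on $u_0$. It lies in $B_0$, because $\bar\partial u_k=-t_k\,\alpha\wedge u_k\to0$.

Finally, $u_k\perp u_{k-1}-u_k$, so Pythagoras' theorem and (3) give
$$
\|u_0\|^2-\|u_\infty\|^2=\sum_{k\ge1}\|u_{k-1}-u_k\|^2\le\varepsilon b^2T\,\|u_0\|^2 .
$$
Since $\varepsilon b^2T<1$, the map $u_0\mapsto u_\infty$ is injective.

The two steps give $\dim B_0\ge N$ for every $N$. This proves Theorem 1. ∎

## 4. Primitives of linear growth

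Section 2 and Step 1 did not use the boundedness of $\beta$. To adapt Step 2, we control how far a projection can move mass towards infinity.

Put $w=r+a$. A real $1$-form $\eta$ satisfies $|\eta^{0,1}|=|\eta|/\sqrt2$, so the hypothesis of Theorem 2 says that $|\alpha|\le cw/\sqrt2$.

**Lemma.** *If $t>0$, $u\in H$ and $wu\in H$, then*
$$
\|wP_tu\|\le\|wu\|+\sqrt{2/t}\;\|u-P_tu\| .
$$

*Proof.* Write $h=P_tu$ and $v=u-h$. For $R>0$ let $\rho=\min(w,R)$. This function is bounded and $1$-Lipschitz, so $|\bar\partial\rho|\le1/\sqrt2$ almost everywhere. Thus $\rho^2h\in H$, and $D_t(\rho^2h)=2\rho\,\bar\partial\rho\wedge h$ has norm at most $\sqrt2\,\|\rho h\|$.

Since $v\perp B_t$, inequality (2) gives
$$
|\langle v,\rho^2h\rangle|=|\langle v,\rho^2h-P_t(\rho^2h)\rangle|\le\sqrt{2/t}\;\|v\|\,\|\rho h\| .
$$
Therefore
$$
\|\rho h\|^2=\langle u,\rho^2h\rangle-\langle v,\rho^2h\rangle\le\Big(\|wu\|+\sqrt{2/t}\;\|v\|\Big)\|\rho h\| .
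$$
If $h=0$ there is nothing to prove. Otherwise divide by $\|\rho h\|$ and let $R\to\infty$. ∎

**Proof of Theorem 2.** Fix $N$. Step 1 gives $T>0$ and an $N$-dimensional subspace $E\subset B_T$ whose elements are projections of compactly supported forms. By the Lemma, $wE\subset H$. Since $E$ is finite-dimensional, there is $A$ such that $\|wu_0\|\le A$ for all unit vectors $u_0\in E$.

For such a $u_0$ and for $\varepsilon>0$, define $t_k$ and $u_k$ as in Step 2. Suppose that $wu_{k-1}\in H$. Then $\alpha\wedge u_{k-1}\in L^2$, so the first inequality of (3) holds and gives
$$
\|u_{k-1}-u_k\|\le c\varepsilon\sqrt{t_k/2}\;\|wu_{k-1}\| .
$$
The Lemma then yields $\|wu_k\|\le(1+c\varepsilon)\|wu_{k-1}\|$. By induction, $\|wu_k\|\le A(1+c\varepsilon)^k$ for all $k$. Consequently
$$
\|u_{k-1}-u_k\|^2\le\varepsilon^2TA^2\theta^k,
\qquad
\theta:=\frac{(1+c\varepsilon)^2}{1+\varepsilon}=1-(1-2c)\varepsilon+O(\varepsilon^2).
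$$

Because $c<\frac12$, we can fix $\varepsilon$, independently of $u_0$, so small that $\theta<1$ and $\varepsilon^2TA^2/(1-\theta)<1$. Then $u_k$ converges in $H$ to some $u_\infty$, and
$$
1-\|u_\infty\|^2=\sum_{k\ge1}\|u_{k-1}-u_k\|^2<1 .
$$
Moreover $\bar\partial u_k=-t_k\,\alpha\wedge u_k\to0$ locally in $L^2$, so $u_\infty\in B_0$. Thus $u_0\mapsto u_\infty$ defines a linear injection $E\to B_0$, and $\dim B_0\ge N$.

For sharpness, take $\mathbb C^n$ with
$$
\omega=\sum_j dx_j\wedge dy_j,\qquad \beta=\tfrac12\sum_j(x_j\,dy_j-y_j\,dx_j).
$$
Here $d\beta=\omega$ and $|\beta|=r/2$, while the Bergman space is zero. ∎

**Remark.** The uniform coercivity used in [CW] can fail under the hypothesis of Theorem 2. Give the plane the metric $dr^2+f(r)^2d\phi^2$, where $f$ is smooth and positive for $r>0$, equal to $r$ near $0$, and equal to $r^2$ for large $r$. The primitive $\beta=\big(\int_0^rf\big)\,d\phi$ satisfies $|\beta|\sim r/3$, so Theorem 2 applies. However, area grows like $r^3$, so cutoff functions at scale $R$ have Rayleigh quotient $O(R^{-2})$. The Laplacian therefore has no positive lower bound on functions, and by the Hodge star it has none on $(1,1)$-forms.
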